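\documentclass[amssymb,amsmath,aps,twocolumn,nofootinbib]{revtex4}
\def\ket#1{| #1 \rangle}
\def\bra#1{\langle #1 |}
\def\proj#1{| #1 \rangle\langle #1 |}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Nearly Optimal Security Thresholds for Quantum Key Distribution with Trusted Dark Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound from both sides the loss that single-photon quantum key distribution can tolerate when dark counts are calibrated and outside the eavesdropper's control. Let $\kappa$ be the ratio of dark counts per detector to signal counts, $e$ the intrinsic error rate in one basis, and $V$ the visibility in the conjugate bases. We give a classical post-processing of six-state data that is secure against general attacks whenever $\kappa<V^2/e-e$. We also prove limits that hold for any choice of qubit states, measurement bases and two-way communication, although the link preserves entanglement at every distance. For a depolarizing channel, the two bounds differ by less than 1.8~dB, and the bit error rate threshold at $e=10\%$ rises from 19\% to 47\%. As $e\to0$ at fixed $V<1$, they show that the optimal threshold is $\kappa=V^2/e+O(1)$. The security result extends to a Poissonian source.
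\end{abstract}

\maketitle

A long enough quantum key distribution (QKD) link reaches a point where Bob's detectors fire more often by themselves than because of Alice's photons. These dark counts give random bits, and most security proofs charge the resulting errors to the eavesdropper, Eve. Boileau, Batuwantudawe and Laflamme~\cite{BBL05} observed that dark counts originate in Bob's lab, and that a key survives much higher error rates if their rate is trusted. Their thresholds are sufficient conditions. They do not say how far a better protocol could go, or whether trusted dark counts limit the distance of every protocol. We answer both questions for single-photon qubits, up to a small gap.

We work in the model of Ref.~\cite{BBL05}. Alice sends a qubit carried by one photon, and Bob receives either a qubit or the vacuum. He measures in a basis of his choice with two detectors. Each has an independent dark count with known probability $0<C<1$, which Eve can neither change nor observe. Detector inefficiency is counted as channel loss. There are three types of results, whose measurement operators we write on (qubit)$\,\oplus\,$(vacuum).

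\begin{enumerate}
\item Only the detector associated with the basis state $\ket b$ fires: $(1-C)(\proj b\oplus C)$.
\item Neither detector fires: $0\oplus(1-C)^2$.
\item Both fire: $C\openone\oplus C^2$. Bob announces these events and discards them.
\end{enumerate}

Without eavesdropping, the photon arrives with probability $\eta$, after a Pauli channel $\mathcal N$ that multiplies $\sigma_z$ by $\lambda=1-2e$, and $\sigma_x$ and $\sigma_y$ by the visibility $V>0$. Thus $e$ is the error rate in the $Z$ basis of the results not caused by dark counts. The channel is depolarizing when $V=\lambda$. The ratio of dark counts per detector to signal counts, and the total bit error rate in the $Z$ basis, are
\begin{equation}
\kappa=\frac{C(1-\eta)}{\eta},\qquad Q=\frac{e+\kappa}{1+2\kappa}.
\end{equation}
A threshold on $\kappa$ is therefore a threshold on the distance.

For BB84 and the six-state protocol~\cite{BB84,B98}, the key rate per conclusive result found in Ref.~\cite{BBL05} is
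\begin{equation}
1-h(Q)-\frac{H({\rm phase}|{\rm bit})}{1+2\kappa},
\label{old}
\end{equation}
where $h$ is the binary entropy and the numerator is the conditional entropy of the phase errors of the received qubits. For a depolarizing channel with small $e$, this tolerates $\kappa$ of order $1/[e\log(1/e)]$. Trusted dark counts were studied further in Refs.~\cite{Hay07,Lav21}. Two-way post-processing~\cite{M93,GL03,Ch02} was used to postpone the effect of dark counts in Refs.~\cite{KNA06,Ma06}.

Less is known about impossibility. Without trusted noise, the two-way thresholds for sifted data were recently shown to be exactly 20\% for BB84 and 27.6\% for the six-state protocol~\cite{SBE26,MS26,Shi26}. The distance limits of Ref.~\cite{P26} count dark counts as channel noise. Moroder, Curty and L\"utkenhaus~\cite{MCL06} bounded the key rate with calibrated detectors, and pointed out that a test for entanglement alone cannot see the dark counts. Indeed, a depolarizing link with $e<1/3$ preserves entanglement for every $\eta>0$.

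We prove three statements. First, the six-state protocol, with a new post-processing in which the bases are not disclosed, has a {\bf positive key rate against general attacks} if
\begin{equation}
\kappa<\kappa_0=\frac{V^2}{e}-e ,
\label{ach}
\end{equation}
with $\kappa_0=\infty$ for $e=0$. For a depolarizing channel, $\kappa_0=(1-e)(1-3e)/e$, and Eq.~\ref{ach} reads $Q<(1-2e)/(2-3e)$.

Second, for a depolarizing channel with $0<e<1/3$, {\bf no protocol in this model yields a key} if
\begin{equation}
\kappa\geqslant\kappa_1=\frac{(1-3e)(3-4e)}{2e}.
\label{conv1}
\end{equation}
The ratio $\kappa_1/\kappa_0=(3-4e)/(2-2e)$ is less than $3/2$.

Third, suppose that $Z$ is the cleanest basis, with $0<e<V<\lambda$. Then {\bf no protocol yields a key} if
\begin{equation}
\kappa\geqslant\kappa_0+\frac{\lambda V}{\lambda-V}.
\label{conv2}
\end{equation}
The last term stays bounded as $e\to0$ at fixed $V<1$. In this limit Eq.~\ref{ach} is optimal up to a relative correction $O(e)$.

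We begin with Eq.~\ref{ach}. The four states of the $X$ and $Y$ bases are $\ket{\phi_x}=(\ket0+i^x\ket1)/\sqrt2$, with $x\in\mathbb Z_4$. The {\bf post-processing of the six-state data} depends on integers $m$ and $L$ and on numbers $\delta,s_A,s_B\in(0,\frac12]$, all independent of the number $n$ of pulses.

\noindent{\bf 1.} Alice sends $n$ states, each chosen uniformly among the six, and Bob measures each in a uniformly random basis. They reorder the pulses by a public random permutation and disclose all their data for the first half. They abort unless every frequency is within a small tolerance of its expected value.

\noindent{\bf 2.} In the second half, if Alice sent $\ket0$, she keeps the pulse and gives it a uniformly random label $x\in\mathbb Z_4$. If she sent $\ket{\phi_x}$, she keeps it with probability $\delta$ and gives it the label $x$. She discards $\ket1$. Bob applies the same rule to his single clicks and obtains labels $y$. They announce only which pulses they keep.

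\noindent{\bf 3.} They divide the pulses kept by both into groups of $m$, and privately compute the sums $X$ and $Y$ of their labels modulo 4. Alice draws a sign $u=\pm1$ with probability $\frac12(1+us_A{\rm Re}\,i^X)$. Bob draws a sign $v$ with probability $\frac12(1+vs_B{\rm Re}\,i^Y)$.

\noindent{\bf 4.} For each block of $L$ groups, Alice chooses a uniform sign $r$ and announces $ru_1,\dots,ru_L$. Bob accepts the block if the products $ru_lv_l$ are all equal, and takes their common value as his estimate of $r$.

\noindent{\bf 5.} They use a fixed number of accepted blocks, slightly below the expected number, and abort if there are too few. They apply one-way error correction with a message of fixed length, compare a hash, and perform privacy amplification by two-universal hashing.
$\square$

Step 4 is Maurer's advantage distillation~\cite{M93}. Step 3 combines a $\mathbb Z_4$ version of the parity step of Ref.~\cite{GL03} with added noise~\cite{KGR05}, here on both sides. Steps 2 and 3 play the role of the quantum parity checks of Ref.~\cite{Shi26}, but act on classical data.

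Consider first a collective attack, given by an isometry $U$ applied to each pulse. Let $\mathcal E(\alpha,\beta)=\Tr_B[(\beta\oplus0)U\alpha U^\dagger]$ be Eve's operator when Alice sends $\alpha$ and Bob's qubit is tested with $\beta$. Let $\mathcal E_0(\alpha)$ be her operator when Bob receives the vacuum, and put
\begin{equation}
\Lambda(\alpha,\beta)=\mathcal E(\alpha,\beta)+C\,\Tr(\beta)\,\mathcal E_0(\alpha).
\end{equation}
Because $C$ is known, the test probabilities determine $\Tr\,\mathcal E_0$ (from the results of type 2) and then $\Tr\,\mathcal E$, by linear inversion.

Step 2 is described on each side by the operators $A_x=\frac14\proj0+\delta\proj{\phi_x}$. They satisfy
\begin{equation}
A=\sum_xA_x=\proj0+2\delta\openone,\quad \sum_xi^xA_x=2\delta\ket0\bra1 .
\end{equation}
For a pulse kept by both, Eve's subnormalized state with labels $x,y$ is $\omega_{xy}=\Lambda(A_x,A_y)/Z$, where $Z=\Tr\Lambda(A,A)$. Let $\omega=\sum_{xy}\omega_{xy}$. Her information about the two labels enters through
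\begin{align}
W_A&=\sum_{xy}i^x\omega_{xy}=\frac{2\delta}Z\,\Lambda(\ket0\bra1,A),\nonumber\\
W_B&=\sum_{xy}i^{-y}\omega_{xy}=\frac{2\delta}Z\,\mathcal E(A,\ket1\bra0).
\end{align}
The dark counts drop out of $W_B$ because $\ket1\bra0$ is traceless. This is where trusting them pays.

Each of these operators factorizes as $W=GK^\dagger$ with $GG^\dagger\leqslant\omega$. For $W_A$, take Kraus operators $L_q$ of the map $\Lambda(\cdot,A)/Z$, and set $G=\sum_qL_q\ket0\bra q$ and $K=2\delta\sum_qL_q\ket1\bra q$. For $W_B$, set $G=\bra0U\sqrt{A/Z}$ and $K=2\delta\bra1U\sqrt{A/Z}$, where the bras act on Bob's qubit. In both cases, $GG^\dagger\leqslant\omega$ follows from $\proj0\leqslant A$. The values of $k=\Tr KK^\dagger$ are
\begin{align}
k_A&=4\delta^2\,\Tr\Lambda(\proj1,A)/Z,\nonumber\\
k_B&=4\delta^2\,\Tr\,\mathcal E(A,\proj1)/Z .
\label{kk}
\end{align}
The factorization survives tensor powers. By the Cauchy-Schwarz inequality, every $M\geqslant0$ on Eve's $m$ systems satisfies
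\begin{equation}
|\Tr MW^{\otimes m}|^2\leqslant\Tr[M\omega^{\otimes m}]\;\Tr[M(KK^\dagger)^{\otimes m}].
\label{CS}
\end{equation}

We also need the correlations $c_\pm=\sum_{xy}i^{x\pm y}\Tr\,\omega_{xy}$. Like $k_A$ and $k_B$, they are determined by the test probabilities. For the expected statistics, $c_+=0$, and up to the common factor $4\delta^2\eta/Z$,
\begin{equation}
c_-=V,\quad k_A=e+2\delta+\kappa(1+4\delta),\quad k_B=e+2\delta .
\label{values}
\end{equation}
If Eq.~\ref{ach} holds, then $V^2>e(e+\kappa)$, and we fix $\delta$ so small that $c_-^2>k_Ak_B$. We then fix $m$ so large that
\begin{equation}
\gamma=\tfrac12{\rm Re}(c_-^m+c_+^m)>12\,(k_Ak_B)^{m/2}.
\label{amp}
\end{equation}

Write $s=s_As_B\leqslant\frac14$. After step 3, Eve's subnormalized state with signs $u,v$ is
\begin{equation}
\Omega_{uv}=\tfrac14\left(\omega^{\otimes m}+us_AR_A+vs_BR_B+uvsR\right).
\end{equation}
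Here $R_A$ and $R_B$ are the Hermitian parts of $W_A^{\otimes m}$ and $W_B^{\otimes m}$. The operator $R$ is the sum of the states $\omega_{x_1y_1}\otimes\dots\otimes\omega_{x_my_m}$ weighted by ${\rm Re}\,i^X\,{\rm Re}\,i^Y$, so $R\geqslant-\omega^{\otimes m}$ and $\Tr R=\gamma$. The signs agree with probability $P=(1+s\gamma)/2$, and the odds of a disagreement are $\theta=(1-s\gamma)/(1+s\gamma)$.

The fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ is the minimum of $\sum_M\sqrt{\Tr M\rho\;\Tr M\sigma}$ over measurements $\{M\}$~\cite{FG99}. For a measurement of Eve's $m$ systems, let $p_M=\Tr M(\omega^{\otimes m}+sR)$ and $q_M=\Tr M(s_AR_A+s_BR_B)$. Since $p_M\geqslant(1-s)\Tr M\omega^{\otimes m}$, Eq.~\ref{CS} gives
\begin{equation}
\sum_M\frac{q_M^2}{p_M}\leqslant\frac{2(s_A^2k_A^m+s_B^2k_B^m)}{1-s}.
\end{equation}
Using $\sqrt{p^2-q^2}\geqslant p-q^2/p$, we obtain
\begin{equation}
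\frac{2F(\Omega_{++},\Omega_{--})}{P}\geqslant f=1-\frac{2(s_A^2k_A^m+s_B^2k_B^m)}{(1-s)(1+s\gamma)}.
\label{fid}
\end{equation}
We fix $s_A$ and $s_B$ so that $s_A^2k_A^m=s_B^2k_B^m$ for the expected statistics. Then $f\geqslant1-6s(k_Ak_B)^{m/2}>0$, and Eq.~\ref{amp} implies
\begin{equation}
f^2>1-s\gamma\geqslant\theta .
\label{adv}
\end{equation}

This is the known condition for step 4 to succeed~\cite{BA07,TLR20}, and we recall why. An accepted block is in error with probability $\theta^L/(1+\theta^L)\leqslant\frac12$, independently of $r$. Suppose that we tell Eve whether it is. If it is not, her state for each group, including Alice's announcement, is $(\Omega_{++}\oplus\Omega_{--})/P$ or $(\Omega_{--}\oplus\Omega_{++})/P$, depending on $r$. By Eq.~\ref{fid}, her two states for the block have fidelity at least $f^L$. She therefore guesses $r$ with probability at most $\frac12(1+\sqrt{1-f^{2L}})\leqslant1-f^{2L}/4$~\cite{FG99}. As the conditional entropy is at least the min-entropy, $H(r|E)\geqslant f^{2L}/8$ for an accepted block. Error correction costs $O(L\theta^L)$ bits per block. By Eq.~\ref{adv}, we can fix $L$ so that
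\begin{equation}
S=\frac{p_{\rm keep}\,p_{\rm acc}}{2mL}\left[\frac{f^{2L}}8-h\!\left(\frac{\theta^L}{1+\theta^L}\right)\right]>0,
\label{rate}
\end{equation}
where $p_{\rm keep}$ and $p_{\rm acc}$ are the success probabilities of steps 2 and 4.

It remains to treat finite statistics and general attacks. The quantities $f$ and $\theta$ are continuous functions of the test probabilities. For a small enough tolerance, every collective attack therefore either passes step 1 with exponentially small probability, or gives $H(r|E)$ arbitrarily close to, or above, the bound used in Eq.~\ref{rate}. Given the public decisions to keep and accept, the blocks are independent and identically distributed. With $\varepsilon=2^{-\sqrt n}$, their $\varepsilon$-smooth min-entropy is thus at least the sum of their entropies minus $o(n)$~\cite{TCR09}.

We now apply the postselection theorem~\cite{CKR09}, in the form of Theorem 3 of Ref.~\cite{NTZ24}. It concerns permutation-invariant prepare-and-measure protocols on finite-dimensional systems. Suppose that each collective attack either passes the test with probability at most $\varepsilon$, or leaves an $\varepsilon$-smooth min-entropy exceeding the key length by $2\log(1/\varepsilon)$. Then, with the key shortened by $O(\log n)$ bits, the protocol is ${\rm poly}(n)\sqrt\varepsilon$-secret against all attacks. Step 1 provides the permutation invariance, and the hash comparison provides correctness. Without eavesdropping, the protocol aborts with vanishing probability. Every rate below $S$ is therefore secure, which proves Eq.~\ref{ach}.
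$\square$

We turn to the impossibility results, and first say what they cover. Alice may send any states of the qubits, entangled with each other and with her memory. Bob may choose any basis for each pulse, and may keep his bases and his results of types 1 and 2 private. All choices may be adaptive, and authenticated two-way discussion is unlimited. No shared secret is used except for authentication. Let the signs $r_A$ and $r_B$ represent the first bits of their keys, and let $\epsilon$ be the probability that they differ, given that the protocol does not abort. We show that {\bf Eve can guess $r_A$ with error probability at most $4\epsilon$}, under the same conditioning, while reproducing the expected link exactly. A key cannot then be both correct and secret.

The idea is to compare Eve with a fictitious variable that makes Alice and Bob independent~\cite{GGK20,PGR26}. Sun, Bhatti and Elkouss~\cite{SBE26} showed how to transfer estimates from such a variable to a quantum Eve, using operators that need not be positive (see also Ref.~\cite{H26}). We follow their argument, which treats a fixed measurement on both sides. What we add is a version in which Alice's input stays quantum and Bob's basis is arbitrary, together with decompositions whose positivity is supplied by the dark counts.

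Eve simulates the link. With probability $\eta$, she applies $\mathcal N$, forwards the qubit and keeps the environment. Otherwise she keeps the photon. A bar denotes complex conjugation in the $Z$ basis. Define
\begin{align}
N={}&e\openone+\lambda(\proj{00}+\proj{11})\nonumber\\
&+V(\ket{00}\bra{11}+\ket{11}\bra{00}),
\end{align}
so that $\bra{a,\bar b}N\ket{a,\bar b}=\bra b\mathcal N(\proj a)\ket b$. This matrix is positive definite under the hypotheses of Eqs.~\ref{conv1} and~\ref{conv2}. Up to an isometry and a constant factor, Bob's result $o$ maps Alice's input to Eve's space by
\begin{align}
\Psi_b\ket a&=\sqrt N\ket{a,\bar b}\oplus\sqrt\kappa\ket a &&\text{(type 1)},\nonumber\\
\Psi_\emptyset\ket a&=0\oplus\ket a &&\text{(type 2)}.
\label{Psi}
\end{align}
Eve has no coherence between the two summands, but this is immaterial because all her observables will be block diagonal. A result of type 3 is public and its probability does not depend on the input. Eve ignores these pulses, which amounts to tracing out the corresponding qubits.

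Suppose that we have unit vectors $\ket j\in\mathbb C^2$, block-diagonal Hermitian operators $M_j$ with $\sum_jM_j=\openone$, weights $w_{jo}>0$ and vectors $\ket{\chi_{jo}}$ such that
\begin{gather}
\Psi_o^\dagger M_j\Psi_o=w_{jo}\proj j,\label{c1}\\
M_j\Psi_o=\ket{\chi_{jo}}\bra j,\qquad\sum_j\frac{\proj{\chi_{jo}}}{w_{jo}}\leqslant\openone .\label{c2}
\end{gather}
The sum over $j$ may be an integral. Equation~\ref{c2} says that the map $\Gamma_o$ sending the $j$th vector of an orthonormal basis to $\ket{\chi_{jo}}/\sqrt{w_{jo}}$ is a contraction. We use bold letters for sequences over the pulses, and for the corresponding products. A tensor product of contractions is a contraction. Hence, for any real function $g$, the observable $O=\sum_{\bf j}g({\bf j})M_{\bf j}$ satisfies
\begin{align}
\Psi_{\bf o}^\dagger O\Psi_{\bf o}&=\sum_{\bf j}g({\bf j})\,w_{\bf jo}\proj{\bf j},\nonumber\\
\Psi_{\bf o}^\dagger O^2\Psi_{\bf o}&\leqslant\sum_{\bf j}g({\bf j})^2w_{\bf jo}\proj{\bf j}.
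\label{moments}
\end{align}

Fix a public transcript $T$ of a run that does not abort. Alice's lab receives only classical messages. Her actions that are consistent with $T$ and end in $r_A$ therefore prepare a subnormalized state $\alpha_{T,r_A}$ of the transmitted qubits. Bob's actions contribute a weight $\pi_T(r_B,{\bf o})\geqslant0$, in which we include the constants omitted from Eq.~\ref{Psi}. Eve's state with $T,r_A,r_B$ is
\begin{equation}
\sum_{\bf o}\pi_T(r_B,{\bf o})\,\Psi_{\bf o}\,\alpha_{T,r_A}\Psi_{\bf o}^\dagger .
\end{equation}
Consider the fictitious distribution
\begin{equation}
p(T,{\bf j},r_A,r_B)=\bra{\bf j}\alpha_{T,r_A}\ket{\bf j}\sum_{\bf o}\pi_T(r_B,{\bf o})\,w_{\bf jo}.
\end{equation}
By Eq.~\ref{c1}, summing over ${\bf j}$ gives the true distribution of $T,r_A,r_B$. Given $T$ and ${\bf j}$, the two signs are independent. Let $g_T({\bf j})\in[-1,1]$ be the conditional mean of $r_B$, and let Eve measure the corresponding observable $O$. With averages taken over runs that do not abort, Eq.~\ref{moments} gives
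\begin{equation}
\langle r_AO\rangle=\langle r_Ag\rangle=\langle r_Ar_B\rangle=1-2\epsilon,\quad\langle O^2\rangle\leqslant1 .
\end{equation}
Thus $\langle(r_A-O)^2\rangle\leqslant4\epsilon$, and the sign of her result differs from $r_A$ with probability at most $4\epsilon$.

We now construct the $M_j$. Choose Hermitian $2\times2$ matrices $B_j$ and numbers $d_j>0$ such that $B_j+d_j\openone$ is positive definite and
\begin{equation}
\sum_j\proj j\otimes B_j=N,\qquad\sum_jd_j\proj j=\kappa\openone .
\label{split}
\end{equation}
Since $N$ is entangled, the $B_j$ cannot all be positive. Set
\begin{equation}
M_j=N^{-1/2}(\proj j\otimes B_j)N^{-1/2}\oplus\frac{d_j}\kappa\proj j .
\end{equation}
For a result of type 2, Eqs.~\ref{c1} and~\ref{c2} hold with $w_{j\emptyset}=d_j/\kappa$, by Eq.~\ref{split}. For a result of type 1, Eq.~\ref{c1} holds with $w_{jb}=\bra{\bar b}B_j\ket{\bar b}+d_j$, and
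\begin{equation}
\ket{\chi_{jb}}=N^{-1/2}\big(\ket j\otimes B_j\ket{\bar b}\big)\oplus\frac{d_j}{\sqrt\kappa}\ket j .
\end{equation}
Any vector in Eve's space can be written as $(\sqrt N\ket\xi\oplus0)+\Psi_b\ket a$. Its inner product with $\ket{\chi_{jb}}$ is $\bra\xi(\ket j\otimes B_j\ket{\bar b})+w_{jb}\langle a\ket j$. When we evaluate the inequality in Eq.~\ref{c2} on this vector, the terms containing $\ket a$ are the same on both sides, by Eq.~\ref{split}. What remains is a $4\times4$ matrix inequality,
\begin{equation}
\sum_j\proj j\otimes\frac{B_j\proj{\bar b}B_j}{\bra{\bar b}B_j\ket{\bar b}+d_j}\leqslant N\quad\text{for all }\ket b .
\label{crit}
\end{equation}
Increasing the $d_j$ preserves it. It is therefore enough to verify Eq.~\ref{crit} when Eq.~\ref{conv1} or Eq.~\ref{conv2} is an equality.

{\bf To prove Eq.~\ref{conv2}}, let $\ket j$ run over the six states, with Bloch vectors $\vec\jmath$, and write $\tau_j=j_x\sigma_x-j_y\sigma_y+j_z\sigma_z$. Take
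\begin{align}
B_j&=\lambda\proj j,& d_j&=\frac{\lambda V}{\lambda-V}&&\text{for }\ket0,\ket1,\nonumber\\
B_j&=\tfrac12(e\openone+V\tau_j),& d_j&=\frac{\kappa_0}2&&\text{for }\ket{\phi_x}.
\end{align}
Then Eq.~\ref{split} holds. In the second line, $B_j+d_j\openone$ has the positive eigenvalues $V(V\pm e)/2e$. Any positive definite $D$ satisfies $\proj{\bar b}/\bra{\bar b}D\ket{\bar b}\leqslant D^{-1}$, so the fraction in Eq.~\ref{crit} is at most $B_j^2(B_j+d_j\openone)^{-1}$. This equals $(\lambda-V)\proj j$ in the first line and $\frac12(e\openone+e^2\tau_j/V)$ in the second. With these replacements, the right side of Eq.~\ref{crit} minus the left side vanishes on $\ket{01}$ and $\ket{10}$. On the span of $\ket{00}$ and $\ket{11}$ it is
\begin{equation}
\begin{pmatrix}V&V-e^2/V\\V-e^2/V&V\end{pmatrix}\geqslant0 .
\end{equation}
$\square$

{\bf To prove Eq.~\ref{conv1}}, let $\ket j$ run over the whole Bloch sphere, with the uniform measure of total weight 2. Take $d_j=\kappa_1$ and $B_j=\frac12(\openone+\ell\tau_j)$, where $\ell=3\lambda$. Then Eq.~\ref{split} holds. Put $t=1/(1+2\kappa_1)=e/3\lambda^2<1$ and $\nu=e/\lambda<1$, so that
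\begin{equation}
t\ell=\nu,\qquad t\ell^2=3e,\qquad\ell=\frac3{1+2\nu}.
\label{rel}
\end{equation}
The eigenvalues of $B_j+d_j\openone$ are $(1\pm\nu)/2t>0$. By rotational symmetry we may take $\ket b=\ket0$. Then $w_{jb}=(1+\nu z)/2t$, where $z=j_z$ is uniform on $[-1,1]$. We denote its average by $\mathbb E$. Integration over the azimuth splits Eq.~\ref{crit} into three blocks: $\ket{01}$, $\ket{10}$, and the pair $(\ket{00}\pm\ket{11})/\sqrt2$. They read
\begin{gather}
\frac{t\ell^2}2\,\mathbb E\,\frac{(1+z)(1-z^2)}{1+\nu z}\leqslant e,\label{b1}\\
\frac t2\,\mathbb E\,\frac{(1-z)(1+\ell z)^2}{1+\nu z}\leqslant e,\label{b2}\\
\frac t4\,\mathbb E\,\frac{1+z}{1+\nu z}\,\zeta\zeta^{\sf T}\leqslant
\begin{pmatrix}(1+\ell)/2&0\\0&e\end{pmatrix},\label{b3}
\end{gather}
where $\zeta=(1+\ell,\;1-\ell+2\ell z)^{\sf T}$.

In Eqs.~\ref{b1} and~\ref{b3} we use the bound
\begin{equation}
\frac{1+z}{1+\nu z}\leqslant1+(1-\nu)z .
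\end{equation}
The left side of Eq.~\ref{b1} is then at most $t\ell^2/3=e$. In Eq.~\ref{b3}, the off-diagonal entry of the resulting matrix is proportional to $1-\ell+\frac23\ell(1-\nu)$, which vanishes by Eq.~\ref{rel}. The diagonal entries are
\begin{align}
\tfrac t4(1+\ell)^2&=\tfrac{t+\nu}2\cdot\tfrac{1+\ell}2\leqslant\tfrac{1+\ell}2,\nonumber\\
\tfrac t4\left[\tfrac43\ell^2-(\ell-1)^2\right]&\leqslant\tfrac13t\ell^2=e .
\end{align}
For Eq.~\ref{b2}, write $t(1+\ell z)=(1+\nu z)-(1-t)$. The left side becomes $e-\frac12(1-t)I$, where
\begin{align}
I&=\mathbb E\,\frac{(1-z)(1+\ell z)}{1+\nu z}\nonumber\\
&=1-(\ell-\nu)(1+\nu)\,\mathbb E\,\frac{z^2}{1-\nu^2z^2}\nonumber\\
&\geqslant1-\frac{\ell-\nu}{3(1-\nu)}=1-\frac{3+2\nu}{3(1+2\nu)}\geqslant0 .
\end{align}
All three inequalities hold.
$\square$

Both bounds also cover lossless receivers with more than two detectors, provided that multiple clicks are announced and discarded. A single click then has a measurement operator proportional to $q\proj b\oplus C$ with $q\leqslant1$, which is a nonnegative combination of operators of types 1 and 2. Thus they apply to the single-photon Bennett 1992 and Phoenix-Barnett-Chefles 2000 protocols~\cite{B92,PBC00}, the other two protocols discussed in Ref.~\cite{BBL05}.

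To compare Eq.~\ref{ach} with earlier post-processing methods, we bound all of them at once. Consider BB84 or the six-state protocol on a depolarizing link with $0<e<1/3$, with the bases and the positions of the single clicks disclosed. We claim that no classical processing yields a key if
\begin{equation}
\kappa^{3/2}\big(\sqrt{e'}+\sqrt e\,\big)\geqslant\lambda(1+2\kappa),\quad e'=\frac{e(2-3e)}{1-e}.
\label{sift}
\end{equation}
Pulses without a single click, or with different bases, leave Alice and Bob independent, and Eve ignores them. For the others we may assume the $Z$ basis and write the two bits as signs $x,y$. Eve's vector $\Psi_{xy}$ from Eq.~\ref{Psi} has squared norm $\frac12(1+2\kappa+\lambda xy)>\kappa$. We apply the argument above with $(x,y)$ in place of $o$, a one-dimensional input, and $M_\pm=(\openone\pm J)/2$. Equation~\ref{c2} then reduces to $\|J\Psi_{xy}\|\leqslant\|\Psi_{xy}\|$. The key signs are independent given $T$ and ${\bf j}$ if each $w_{\pm,xy}$ is a function of $x$ times a function of $y$.

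Let $J$ act as $\sigma_z/\sqrt2$ on the second summand of Eq.~\ref{Psi}. In the first summand, the two vectors with $x\neq y$ are orthogonal to each other and to the rest, and $J$ multiplies them by $y\sqrt{\kappa/2e}$. The two vectors with $x=y$ can be written as $\sqrt{1-e}\,(\cos\psi,y\sin\psi)$, with $\cos2\psi=\lambda/(1-e)$. On their span, $J=\sqrt{\kappa/(2-2e)}\,\sigma_x$. Then $\|J\Psi_{xy}\|^2=\kappa$ and
\begin{gather}
4w_{\pm,xy}=1+2\kappa+\lambda xy\pm2(h_Ax+h_By),\\
h_A=\frac\kappa{\sqrt2}+\sqrt{\frac\kappa8}\big(\sqrt{e'}-\sqrt e\big),\quad
h_B=\sqrt{\frac\kappa8}\big(\sqrt{e'}+\sqrt e\big).\nonumber
\end{gather}
These weights factorize when $4h_Ah_B=\lambda(1+2\kappa)$. Since $e'\geqslant e$, Eq.~\ref{sift} implies $4h_Ah_B\geqslant\lambda(1+2\kappa)$, and scaling $J$ down gives equality.
$\square$

\begin{table}[ht]
\caption{Thresholds for a single-photon source and a depolarizing channel, given as the total bit error rate $Q$ and the ratio $\kappa$. In the first row, $Q$ is quoted from Ref.~\cite{BBL05} for the six-state protocol. The second and fourth rows are upper bounds.}
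\begin{center}
\begin{tabular}{|l||c|c||c|c|}
\hline
&\multicolumn{2}{c||}{$e=0.01$}&\multicolumn{2}{c|}{$e=0.1$}\\ \cline{2-5}
&$Q$&$\kappa$&$Q$&$\kappa$\\ \hline\hline
Previous, Eq.~\ref{old}&46\%&$\approx6$&19\%&$\approx0.15$\\ \hline
Disclosed bases, Eq.~\ref{sift}&49.65\%&68&46.67\%&5.5\\ \hline
This protocol, Eq.~\ref{ach}&49.74\%&96&47.05\%&6.3\\ \hline
Any protocol, Eq.~\ref{conv1}&49.83\%&144&47.92\%&9.1\\ \hline
\end{tabular}
\end{center}
\label{table1}
\end{table}

Tab.~\ref{table1} evaluates these formulas. At $e=0.01$, the new protocol tolerates about 12~dB more loss than Eq.~\ref{old}. With $C=10^{-6}$, the largest loss that any protocol can tolerate lies between 79.8 and 81.6~dB. In both columns, the new threshold exceeds that of every post-processing with disclosed bases. The same is true for all small $e$, where Eq.~\ref{sift} gives $\kappa\approx0.69/e$ and Eq.~\ref{ach} gives $\kappa\approx1/e$. The exact thresholds of Refs.~\cite{SBE26,MS26,Shi26} concern sifted data, and so do not constrain Eq.~\ref{ach}. When one basis is much cleaner than the others, the remaining gap is small. For $V=0.98$ and $e=10^{-4}$, Eqs.~\ref{ach} and~\ref{conv2} place the optimal $\kappa$ between 9603 and 9654.

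We finally consider a Poissonian source with random phase and mean photon number $\mu$. Alice replaces each pulse by an empty decoy~\cite{H03} with probability $\frac12$, and uses the decoys only in the test. Eve is given a classical description of every multi-photon pulse~\cite{GLLP04}, which keeps the signal space finite-dimensional. We show that Eq.~\ref{ach} remains sufficient for small enough $\mu$, with $\eta$ still the transmittance for one photon.

Split $\omega_{xy}$ according to the emitted photon number. The empty part does not depend on $x$, so it contributes nothing to $W_A$ or $c_\pm$. The single-photon part of $W_A$ factorizes as before. Its contribution to $k_A$ is bounded by the rate at which Bob keeps pulses prepared in $\ket1$, minus $\exp(-\mu)$ times the same rate for decoys, with the prefactor of Eq.~\ref{kk}. The multi-photon part has the form $\sum_xi^x\rho_x$, with $\rho_x\geqslant0$ and total trace $O(\mu^2)/Z$. It factorizes with the block rows $G=(\sqrt{\rho_x})_x$ and $K=(i^{-x}\sqrt{\rho_x})_x$, and adds only this trace to $k_A$. The factorization of $W_B$ does not depend on what Alice emits. For the expected statistics, $Zc_\pm$, $Zk_B$ and the observable bound on $Zk_A$ are therefore $\mu$ times their single-photon values, up to $O(\mu^2)$. Both sides of Eq.~\ref{amp} are homogeneous of degree $m$ in these quantities, so it holds with the same $\delta$ and $m$ once $\mu$ is small. The rest of the proof is unchanged.
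$\square$

We have shown that trusted dark counts impose a finite range on single-photon qubit QKD over the noisy links considered here, even though entanglement persists. Classical processing of six-state data reaches this range to within 1.8~dB for a depolarizing channel, and asymptotically when one basis is much cleaner than the others. The exact depolarizing threshold, between $\kappa_0$ and $\kappa_1$, remains open. Our results concern thresholds only. The rate in Eq.~\ref{rate} is positive but extremely small near $\kappa_0$, and we have not optimized it. As in Ref.~\cite{BBL05}, security relies on Bob receiving at most a qubit and on a trusted value of $C$. An uncertainty $\Delta C$ affects $k_B$ as if $e$ were larger by about $\Delta C/\eta$. The impossibility results do not extend to brighter sources, or to receivers that detect the presence of a photon before measuring it~\cite{Shu25}.

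\end{document}
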